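\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbe}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title[Pathwise dynamics of the stochastic kinetic Cucker-Smale equation]{Pathwise dynamics of the Cucker-Smale ensemble under uncertain communication: a short proof of existence and flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q92, 35R60, 60H15}
\keywords{Cucker-Smale model, flocking, multiplicative noise, random communication, strong solution}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ha, Jung and R\"ockner on global strong solutions and flocking for the kinetic Cucker-Smale (C-S) equation with a multiplicative white noise. The noise dilates all velocities by a common factor, and the alignment force commutes with dilations. Once this factor is divided out, the characteristics solve one ordinary differential equation along each Brownian path. The solution, its Sobolev regularity and its estimates are read off from this equation, without regularization, stopping times or the theory of stochastic flows. We also prove uniqueness and clarify the sense in which the solution is continuous in time.
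\end{abstract}

\maketitle

\section{Introduction}
Flocks of birds and schools of fish reach a common velocity although no member directs the group. Cucker and Smale \cite{C-S} modeled this behavior, called {\it flocking}, by letting each agent relax toward a weighted average of the velocities of the others. A large ensemble is described by a density $f_t(x,v)$ on $\bbr^{2d}$, which is transported by the alignment force
\[
F_a[f_t](x,v):=\int_{\bbr^{2d}}\phi(x_*-x)(v_*-v)f_t(x_*,v_*)\,dv_*dx_*,
\]
where $\phi\ge0$ is the communication weight. For the deterministic theory, see \cite{C-C-R,H-Liu,H-T}. When $\phi$ is perturbed by a white noise of strength $\sigma\in\bbr$, one obtains the stochastic kinetic C-S equation
\begin{equation}\label{A-1}
\partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot(F_a[f_t]f_t)=\sigma\nabla_v\cdot((v-v_c)f_t)\circ\dot W_t,\qquad f_0=f^{in}.
\end{equation}
Here $W$ is a real Wiener process, $\circ$ denotes Stratonovich integration, and $v_c$ is the conserved mean velocity. As in \cite{H-J-R}, we normalize $v_c=0$.

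Particle systems with this type of noise were studied in \cite{A-H,T-L-Y}. Choi and Salem \cite{C-S2} constructed measure-valued solutions of \eqref{A-1} from empirical measures and a Wasserstein stability estimate, and proved flocking for them. More general noises are treated in \cite{D-R,Ro}, and reduced models in \cite{A-C-D}. Solutions in Sobolev spaces are due to Ha, Jung and R\"ockner \cite[Theorem 2.3]{H-J-R}, whose proof is the only one known to us. They mollify the datum and solve a sequence of linear stochastic equations by stochastic flows. They then prove $W^{m,\infty}$-bounds and an $L^\infty$-stability estimate, and pass to two successive limits up to stopping times. This leads to two questions:
\begin{itemize}
\item (Existence): Can the solution be constructed directly, one Brownian path at a time?
\item (Regularity and flocking): Do the Sobolev bounds and the flocking estimate follow from the construction itself?
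\end{itemize}

The answer to both is yes. The characteristics of \eqref{A-1} are
\[
dX_t=V_t\,dt,\qquad dV_t=F_a[f_t](X_t,V_t)\,dt-\sigma V_t\circ dW_t.
\]
Write $V_t=e^{-\sigma W_t}U_t$ for all particles at once. Since the force is linear in velocity differences, $U_t$ obeys the {\it noiseless} alignment law, and $W$ survives only as a continuous coefficient in $\dot X_t=e^{-\sigma W_t}U_t$. If the particles are labeled by their initial states, this is an ordinary differential equation in a Banach space, and the Picard-Lindel\"of theorem solves it globally. The solution of \eqref{A-1} is the image of $f^{in}$ under the resulting flow. This flow is smooth because $\phi$ is, so no derivative of $f_t$ has to be estimated through the equation.

The ingredients are classical. The substitution is an instance of the transformation of Doss \cite{Do} and Sussmann \cite{Su}. The same exponential appears in \cite{A-H,C-S2,H-J-R,T-L-Y} in bounds for scalar quantities such as the kinetic energy. Solving a mean-field equation through its characteristics is the method of Dobrushin \cite{Dob}, and our formulation is close to that of Golse \cite[Section 1.3]{Go}. The energy identity in Lemma \ref{L3.2} is the usual one \cite{H-T}. Our contribution is to apply the substitution to the whole nonlinear system before solving it, which makes the approximation scheme unnecessary. No result of \cite{C-S2} or \cite{H-J-R} is used.

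Section \ref{sec:2} recalls the classical tools and states the theorem. Section \ref{sec:3} treats the rescaled characteristics, and Section \ref{sec:4} proves the theorem. Section \ref{sec:5} is a short summary. Appendix \ref{app:A} gives an example concerning continuity in time.

\medskip
\noindent{\bf Gallery of notation.} The process $W$ is a Wiener process on a filtered probability space $(\Omega,\cF,(\cF_t),\mathbb P)$ satisfying the usual conditions, and all its paths are continuous. We write $z=(x,v)$, $\langle f,\psi\rangle:=\int f\psi\,dz$ and $M_2(t):=\langle f_t,|v|^2\rangle$. The image of a measure $\mu$ under a map $\Phi$ is $\Phi_\#\mu$, and measures are identified with their densities. Finally,
\[
\theta_t:=e^{-\sigma W_t},\qquad A\psi:=v\cdot\nabla_v\psi,\qquad L_t\psi:=v\cdot\nabla_x\psi+F_a[f_t]\cdot\nabla_v\psi.
\]

\section{Preliminaries}\label{sec:2}

\subsection{Classical tools}
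Besides It\^o's formula, we use three standard facts. For the first two, see \cite{Ca}, \cite[Chapter V]{Har} and \cite[Chapter 2]{B-P}. The third is \cite[Theorem 2.2]{V}.

\medskip
\noindent$\bullet$ (Picard-Lindel\"of theorem): Let $E$ be a Banach space and let $B:[0,T]\times E\to E$ be continuous. Suppose that $\|B_t(e)\|\le C(1+\|e\|)$ and that $B_t$ is Lipschitz on bounded sets, uniformly in $t$. Then $\dot e=B_t(e)$ has a unique solution on $[0,T]$ for each initial value. If fields $B^n$ satisfy these assumptions with the same $C$ and converge to $B$ uniformly on bounded sets, then the solutions with a given initial value converge uniformly.

\medskip
\noindent$\bullet$ (Flows): Suppose in addition that $E=\bbr^n$ and that all $z$-derivatives of $B_t(z)$ are continuous in $(t,z)$. Then the flow maps $\Phi_t$ are diffeomorphisms, all $z$-derivatives of $\Phi_t$ and $\Phi_t^{-1}$ are continuous in $(t,z)$, and Liouville's formula holds:
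\begin{equation}\label{B-1}
\det D\Phi_t(z)=\exp\int_0^t(\nabla\cdot B_s)(\Phi_s(z))\,ds.
\end{equation}
For uniqueness only, we need the following variant. Let $B$ be measurable in $t$ and $\cC^1$ in $z$, with linear growth and with $DB$ locally bounded, both uniformly in $t$. Then the $\Phi_t$ are $\cC^1$-diffeomorphisms, \eqref{B-1} holds, and $(t,z)\mapsto(t,\Phi_t(z))$ is locally bi-Lipschitz.

\medskip
\noindent$\bullet$ (Stochastic Fubini theorem): Let $\nu$ be a $\sigma$-finite Borel measure on $\bbr^n$, and let $h_s(y)$ be adapted and continuous in $(s,y)$. If $\int(\int_0^T|h_s(y)|^2ds)^{1/2}\nu(dy)<\infty$ a.s., then the integrals of $h$ with respect to $\nu(dy)$ and $dW_s$ may be interchanged.

\subsection{Presentation of main results}
We work in the following framework $(\cF)$:
\begin{itemize}
\item $(\cF1)$: $f^{in}$ is deterministic, nonnegative and compactly supported.
\item $(\cF2)$: $f^{in}\in W^{k,\infty}(\bbr^{2d})$ for an integer $k\ge1$. The weight $\phi\in\cC^\infty(\bbr^d)$ is even and Lipschitz, and $0\le\phi_m:=\inf\phi\le\phi_M:=\sup\phi<\infty$.
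\item $(\cF3)$: $\int f^{in}dz=1$ and $\int vf^{in}dz=0$.
\end{itemize}
This is the framework of \cite{H-J-R}, except that $\phi$ need not be radial or monotone.

Let $\cC_w([0,T];W^{k,\infty})$ be the set of functions that are continuous in $(t,z)$ and satisfy $\sup_{t\le T}\|f_t\|_{W^{k,\infty}}<\infty$. These are the weak-$*$ continuous curves in $W^{k,\infty}$.

\begin{definition}\label{D2.1}
A process $f$ is a strong solution of \eqref{A-1} on $[0,T]$ if the following hold.
\begin{enumerate}
\item (Regularity): Almost surely, $f\in\cC_w([0,T];W^{k,\infty})$ and $\sup_{t\le T}\langle|f_t|,1+|v|\rangle<\infty$.
\item (Integral relation): For each $\psi\in\cC_c^\infty(\bbr^{2d})$, the process $\langle f_t,\psi\rangle$ is a continuous semimartingale, and almost surely
\begin{equation}\label{B-2}
\langle f_t,\psi\rangle=\langle f^{in},\psi\rangle+\int_0^t\langle f_s,L_s\psi\rangle\,ds-\sigma\int_0^t\langle f_s,A\psi\rangle\circ dW_s,\qquad t\le T.
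\end{equation}
\end{enumerate}
It is a global strong solution if this holds for every $T<\infty$.
\end{definition}

The moment bound in (1), which is left implicit in \cite{H-J-R}, gives a meaning to $F_a[f_t]$.

\begin{theorem}\label{T2.1}
Under $(\cF)$, equation \eqref{A-1} has a global strong solution $f$ with the following properties.
\begin{enumerate}
\item Each $f_t$ is a compactly supported probability density with $\int vf_t\,dz=0$. If the derivatives of $f^{in}$ of order $k$ are continuous, then $f\in\cC([0,T];W^{k,\infty})$ in the norm topology, for every $T$.
\item For all $t\ge0$,
\begin{align}
\bbe\|f_t\|_{L^\infty}&\le\|f^{in}\|_{L^\infty}\exp\Big\{\Big(d\phi_M+\frac{(\sigma d)^2}{2}\Big)t\Big\},\label{B-3}\\
\bbe[M_2(t)]&\le M_2(0)\exp\{-2(\phi_m-\sigma^2)t\}\le M_2(0)\exp(2\sigma^2t).\label{B-4}
\end{align}
\item Every strong solution on $[0,T]$ coincides with $f$ almost surely.
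\end{enumerate}
In particular, if $\phi_m>\sigma^2$, every global strong solution satisfies the exponential flocking estimate \eqref{B-4}.
\end{theorem}

\begin{remark}\label{R2.1}
Theorem \ref{T2.1} contains \cite[Theorem 2.3]{H-J-R}, with one necessary clarification. That paper writes the regularity class as $\cC([0,T];W^{k,\infty})$, and its proof takes the derivatives of $f^{in}$ up to order $k$ to be uniformly continuous (see the lines after (4.1) there). For such data, part (1) gives continuity in norm. For general data in $W^{k,\infty}$, we obtain weak-$*$ continuity, and continuity in norm is false: Appendix \ref{app:A} gives a counterexample for every $k$, $\phi$ and $\sigma$.
\end{remark}

\section{Pathwise estimates for the rescaled characteristics}\label{sec:3}
This section is deterministic: we fix a path of $W$, and use only that $\theta$ is continuous. Let $K:=\operatorname{supp}f^{in}$, $\mu:=f^{in}dz$, and $E:=\cC(K;\bbr^{2d})$ with the supremum norm $\|\cdot\|$. For $(X,U)\in E$, set
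\[
\cG(X,U)(z):=\int_K\phi\big(X(z_*)-X(z)\big)\big(U(z_*)-U(z)\big)\,\mu(dz_*).
\]
We consider the following equation in $E$:
\begin{equation}\label{C-1}
\dot X_t=\theta_tU_t,\qquad\dot U_t=\cG(X_t,U_t),\qquad(X_0,U_0)(z)=z.
\end{equation}

\begin{lemma}\label{L3.1}
System \eqref{C-1} has a unique global solution, and $(X_t,U_t)\in E$ depends continuously on $\theta|_{[0,t]}\in\cC([0,t])$.
\end{lemma}
\begin{proof}
Since $\mu$ is a probability measure, we have $\|\cG(X,U)\|\le2\phi_M\|U\|$ and
\[
\|\cG(X,U)-\cG(X',U')\|\le2\phi_M\|U-U'\|+4[\phi]_{Lip}\|U\|\,\|X-X'\|.
\]
Hence the Picard-Lindel\"of theorem applies on every interval $[0,T]$.
\end{proof}

\begin{lemma}\label{L3.2}
For $t\ge0$, we have $\int U_t\,d\mu=0$ and $\int|U_t|^2d\mu\le M_2(0)e^{-2\phi_mt}$.
\end{lemma}
\begin{proof}
Since $\phi$ is even, the integrand defining $\cG$ is antisymmetric in $(z,z_*)$. So $\int U_t\,d\mu$ is constant, and it vanishes by $(\cF3)$. The same symmetry gives
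\begin{align*}
\frac{d}{dt}\int|U_t|^2d\mu&=-\iint\phi\big(X_t(z_*)-X_t(z)\big)|U_t(z_*)-U_t(z)|^2\mu(dz_*)\mu(dz)\\
&\le-\phi_m\iint|U_t(z_*)-U_t(z)|^2\mu(dz_*)\mu(dz)=-2\phi_m\int|U_t|^2d\mu.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L3.3}
The maps $(X_t,U_t)$ extend from $K$ to diffeomorphisms $\Phi_t$ of $\bbr^{2d}$ with $\det D\Phi_t\ge e^{-d\phi_Mt}$. All $z$-derivatives of $\Phi_t$ and $\Phi_t^{-1}$ are continuous in $(t,z)$.
\end{lemma}
\begin{proof}
With $(X,U)$ now known, let $\Phi_t$ be the flow of the vector field
\[
B_t(x,u):=\Big(\theta_tu,\ \int_K\phi\big(X_t(z_*)-x\big)\big(U_t(z_*)-u\big)\,\mu(dz_*)\Big).
\]
This field has linear growth. Since $\phi$ is smooth and $K$ is compact, all its derivatives in $(x,u)$ are continuous in $(t,x,u)$. For $z\in K$, the curve $(X_t,U_t)(z)$ is the integral curve of $B$ starting at $z$, so it equals $\Phi_t(z)$. Finally,
\[
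\nabla\cdot B_t=-d\int_K\phi(X_t(z_*)-x)\,\mu(dz_*)\ge-d\phi_M,
\]
and \eqref{B-1} gives the bound on the Jacobian.
\end{proof}

\section{Global existence and flocking dynamics of strong solutions}\label{sec:4}
We first record the usual It\^o form of \eqref{B-2}.

\begin{lemma}\label{L4.1}
Let $f$ be adapted and satisfy Definition \ref{D2.1}(1). Then $f$ is a strong solution if and only if $f_0=f^{in}$ and, for every $\psi\in\cC_c^\infty(\bbr^{2d})$,
\begin{equation}\label{D-1}
d\langle f_t,\psi\rangle=\Big\langle f_t,L_t\psi+\frac{\sigma^2}{2}A^2\psi\Big\rangle dt-\sigma\langle f_t,A\psi\rangle\,dW_t.
\end{equation}
\end{lemma}
\begin{proof}
Either relation, applied to $A\psi$, shows that $\langle f_t,A\psi\rangle$ is a continuous semimartingale whose covariation with $W$ is $-\sigma\int_0^t\langle f_s,A^2\psi\rangle ds$. The Stratonovich integral in \eqref{B-2} is the It\^o integral plus one half of this covariation.
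\end{proof}

\subsection{Proof of Theorem \ref{T2.1}: existence and estimates}
For each path of $W$, write $\Phi_t=(X_t,U_t)$ on all of $\bbr^{2d}$, and define
\begin{equation}\label{D-2}
\varphi_t:=(X_t,V_t):=(X_t,\theta_tU_t),\qquad f_t:=(\varphi_t)_\#\mu=\frac{f^{in}}{\det D\varphi_t}\circ\varphi_t^{-1}.
\end{equation}
Thus $f_t$ is a probability density, and $\langle f_t,\psi\rangle=\int_K\psi(\varphi_t)\,d\mu$. By Lemma \ref{L3.1}, $\varphi_t|_K$ is a continuous function of $W|_{[0,t]}$, so $\varphi|_K$ and $f$ are adapted.

\medskip
\noindent$\bullet$ (Step A: Regularity): Fix a path and $T<\infty$. The function $f$ is continuous in $(t,z)$. For $t\le T$, it is supported in the compact set $Q:=\{\varphi_s(z):s\le T,\ z\in K\}$. By Lemma \ref{L3.3} and the chain rule,
\[
\partial^\alpha f_t=\sum_{|\beta|\le|\alpha|}c_{\alpha\beta}(t,\cdot)\,(\partial^\beta f^{in})\circ\varphi_t^{-1},\qquad|\alpha|\le k,
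\]
where the coefficients $c_{\alpha\beta}$ are continuous in $(t,z)$, hence bounded on $[0,T]\times Q$. This proves Definition \ref{D2.1}(1). If $f^{in}\in\cC^k$, then each $\partial^\alpha f$ is continuous with compact support in $[0,T]\times\bbr^{2d}$. It is therefore uniformly continuous, which gives continuity in the $W^{k,\infty}$-norm.

\medskip
\noindent$\bullet$ (Step B: The integral relation): Let $z\in K$. Since $f_t=(\varphi_t)_\#\mu$ and $V_t=\theta_tU_t$, we have
\[
F_a[f_t](\varphi_t(z))=\theta_t\,\cG(X_t,U_t)(z)=\theta_t\dot U_t(z).
\]
The process $U_t(z)$ is adapted and $\cC^1$ in $t$, and $d\theta_t=\frac{\sigma^2}{2}\theta_tdt-\sigma\theta_tdW_t$. So the product rule gives
\[
dX_t=V_t\,dt,\qquad dV_t=\Big(F_a[f_t](\varphi_t)+\frac{\sigma^2}{2}V_t\Big)dt-\sigma V_t\,dW_t.
\]
Since $A^2\psi=v\cdot\nabla_v\psi+v\cdot(D_v^2\psi)v$, It\^o's formula yields
\[
d\psi(\varphi_t)=\Big(L_t\psi+\frac{\sigma^2}{2}A^2\psi\Big)(\varphi_t)\,dt-\sigma(A\psi)(\varphi_t)\,dW_t.
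\]
The integrands are adapted and continuous on $[0,T]\times K$. We integrate with respect to $\mu$ and use the stochastic Fubini theorem to get \eqref{D-1}. By Lemma \ref{L4.1}, $f$ is a global strong solution.

\medskip
\noindent$\bullet$ (Step C: Estimates): Lemma \ref{L3.2} gives $\int vf_t\,dz=\theta_t\int U_t\,d\mu=0$. Moreover, $\det D\varphi_t=\theta_t^d\det D\Phi_t$ and $M_2(t)=\theta_t^2\int|U_t|^2d\mu$. Hence Lemmas \ref{L3.2} and \ref{L3.3} give, on every path,
\[
\|f_t\|_{L^\infty}\le\|f^{in}\|_{L^\infty}e^{d\phi_Mt+d\sigma W_t},\qquad M_2(t)\le M_2(0)e^{-2\phi_mt-2\sigma W_t}.
\]
Since $\bbe e^{\lambda W_t}=e^{\lambda^2t/2}$, taking expectations yields \eqref{B-3} and \eqref{B-4}. This proves existence and parts (1) and (2). \qed

\subsection{Proof of Theorem \ref{T2.1}: uniqueness}
This part is not needed for the results above. It extends them from the solution \eqref{D-2} to every strong solution. Let $f$ now be any strong solution on $[0,T]$, and set $g_t(x,u):=\theta_t^df_t(x,\theta_tu)$.

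\medskip
\noindent$\bullet$ (Step A: Removal of the noise): We follow the usual mollifier proof of the It\^o-Wentzell formula (cf.\ \cite{Kr}). For $\psi\in\cC_c^\infty(\bbr^{2d})$ and $w\in\bbr$, set
\[
\psi_w(x,v):=\psi(x,e^{\sigma w}v),\qquad H_t(w):=\langle f_t,\psi_w\rangle,\qquad\ell_t(w):=\langle f_t,L_t\psi_w\rangle.
\]
Then $H_t(W_t)=\langle g_t,\psi\rangle$. Since $\partial_w\psi_w=\sigma A\psi_w$, relation \eqref{D-1} reads
\[
dH_t=\big(\ell_t+\tfrac12\partial_w^2H_t\big)dt-\partial_wH_t\,dW_t.
\]
For $\rho\in\cC_c^\infty(\bbr)$, the process $\rho(w-W_t)$ satisfies the same equation without $\ell_t$. By the product rule, $Y_t(w):=\rho(w-W_t)H_t(w)$ satisfies
\[
dY_t=\big(\rho(w-W_t)\ell_t+\tfrac12\partial_w^2Y_t\big)dt-\partial_wY_t\,dW_t.
\]
On each path, $Y$ and its $w$-derivatives are continuous and compactly supported in $[0,T]\times\bbr$. We integrate in $w$, using the stochastic Fubini theorem, and both terms with $w$-derivatives vanish. Now let $\rho$ run through a sequence of mollifiers. As $\ell$ is locally bounded and continuous in $w$, we obtain
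\[
\langle g_t,\psi\rangle-\langle f^{in},\psi\rangle=\int_0^t\ell_s(W_s)\,ds=\int_0^t\langle g_s,\tilde B_s\cdot\nabla\psi\rangle\,ds,\qquad\tilde B_s:=(\theta_su,F_a[g_s]).
\]
The last equality follows from $F_a[f_s](x,\theta_su)=\theta_sF_a[g_s](x,u)$. Using a countable dense family of test functions, we conclude that almost surely $\partial_tg+\nabla\cdot(\tilde Bg)=0$ in distributions, with $g_0=f^{in}$.

\medskip
\noindent$\bullet$ (Step B: Identification): Fix such a path. The functions $\phi$ and $\nabla\phi$ are bounded, and so is $\langle|g_t|,1+|u|\rangle$. Hence $\tilde B$ satisfies the assumptions of the variant stated after \eqref{B-1}; let $\tilde\Phi_t$ be its flow. The function $g$ is Lipschitz in $(x,u)$, uniformly in $t$, so by its equation it is locally Lipschitz in $(t,x,u)$. The chain rule and \eqref{B-1} then give
\[
\partial_t\big[g_t(\tilde\Phi_t)\det D\tilde\Phi_t\big]=\big(\partial_tg+\nabla\cdot(\tilde Bg)\big)(t,\tilde\Phi_t)\det D\tilde\Phi_t=0\quad\mbox{a.e.}
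\]
Thus $g_t=(\tilde\Phi_t)_\#\mu$. Inserting this into $\tilde B$ shows that the continuous curve $t\mapsto\tilde\Phi_t|_K\in E$ solves the integral form of \eqref{C-1}. By Lemma \ref{L3.1}, $\tilde\Phi_t=\Phi_t$ on $K$, so $f$ is given by \eqref{D-2}. \qed

\section{Conclusion}\label{sec:5}
The stochastic kinetic C-S equation is a deterministic alignment equation with the transport coefficient $e^{-\sigma W_t}$, seen through a random dilation of velocity. Existence, Sobolev regularity and flocking therefore follow from one ordinary differential equation, Liouville's formula and the energy identity. The argument depends on the noise being the same dilation for all particles. It does not cover the position-dependent noises of \cite{Ro}.

\appendix

\section{Failure of norm continuity for general data}\label{app:A}
\begin{proposition}
For every $k\ge1$, there is a datum satisfying $(\cF)$ such that, for all admissible $\phi$ and $\sigma$, the strong solution is almost surely discontinuous at $t=0$ in the $W^{k,\infty}$-norm.
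\end{proposition}
\begin{proof}
Let $z_0:=(0,e_1)$. Choose $0\le\chi\in\cC_c^\infty(\bbr^{2d})$, even in $v$ and equal to $1$ near $z_0$. Set $f^{in}:=c\max(x_1,0)^k\chi$, where $c>0$ normalizes the mass. This datum satisfies $(\cF)$, and by uniqueness the solution is \eqref{D-2}.

Fix a path and let $z^t:=\varphi_t^{-1}(z_0)$. As $t\to0$, we have $\varphi_s(z^t)\to z_0$ uniformly in $s\in[0,t]$. So for small $t>0$, the first component $V_s^1(z^t)$ is positive on $[0,t]$. Since $X_t^1(z^t)=0$, the $x_1$-coordinate of $z^t$ equals $-\int_0^tV_s^1(z^t)\,ds<0$. Hence $f^{in}$ vanishes near $z^t$, and $f_t$ vanishes near $z_0$. On the other hand, $\partial_{x_1}^kf^{in}=c\,k!$ at all points near $z_0$ with $x_1>0$. Therefore $\|\partial_{x_1}^k(f_t-f^{in})\|_{L^\infty}\ge c\,k!$ for all small $t>0$.
\end{proof}

\end{document}
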